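\documentclass{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The Krull--Schmidt theorem over a local ring]{The Krull--Schmidt theorem for finitely generated modules over a commutative local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative local rings $R$, with no chain condition, over which every indecomposable finitely generated module has a local endomorphism ring. We show that uniqueness of direct decompositions already forces this property, unless $R$ is not noetherian and some non-henselian factor domain has a henselization of finite rank. In particular, a noetherian local ring of any dimension satisfies the Krull--Schmidt theorem if and only if, for each prime ideal $P$, either $R/P$ is henselian, or $R/P$ is unibranch and $R_P$ is a principal ideal ring. This answers a question of Evans. Finally, we find all the valuation domains which satisfy the Krull--Schmidt theorem. They are those whose proper factor domains are henselian, together with one exceptional family, attached to real closed fields, where decompositions are unique although endomorphism rings need not be local.
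\end{abstract}
\maketitle

\bigskip
This paper is about the relations between three properties of a commutative ring $R$:
\begin{enumerate}
\item Every finitely generated $R$-module is a direct sum of cyclic modules. Then $R$ is called an \textit{FGC-ring}.
\item Every finitely generated $R$-module is a finite direct sum of indecomposable modules, which are unique up to order and isomorphism. We call $R$ a \textit{KS-ring}.
\item Every finitely generated $R$-module is a finite direct sum of modules with local endomorphism rings. We call $R$ a \textit{strong KS-ring}.
\end{enumerate}
A strong KS-ring is a KS-ring and a finite product of local rings.

The structure of FGC-rings has been known since the seventies (\cite{WiWi}, \cite{Bra}). Couchot \cite{Cou} replaced direct sums by pure-composition series with indecomposable cyclic factors, and found the rings over which such series exist and are unique. The uniqueness problem for direct sums is older. Henselian local rings satisfy (3), by results of Swan, Evans \cite{Eva}, V\'amos \cite{Vam} and Siddoway \cite{Sid}. Evans proved a converse for noetherian rings under a hypothesis on all finite local algebras, and he asked which local rings satisfy (2); see also \cite{Asg}. Levy and Odenthal \cite{LeOd} solved the problem for reduced noetherian rings of dimension one, and Wiegand \cite{Wie} showed how badly (2) can fail. Partial results over valuation domains are in \cite{Vam}, \cite{Zan} and \cite[Chapter V]{FuSa}. We know of no earlier characterization for noetherian local rings of higher dimension, or for valuation domains.

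In section~\ref{S:pre} we attach a localization $A_f$ of a local ring $R$ to each polynomial $f$ to which Hensel's lemma should apply. Its spectrum is the set of primes modulo which the lemma fails for $f$.

In section~\ref{S:loc} we state the main theorem: $R$ is a strong KS-ring if and only if its factor domains are unibranch, every $A_f$ is an FGC-ring, and the corresponding torsion of cyclic modules is bounded. Thus (3) requires (1) to hold wherever Hensel's lemma fails. We also state the answer to Evans' question for noetherian local rings, and prove that our conditions are sufficient.

In section~\ref{S:uni} we derive the first two conditions from (2) alone. In section~\ref{S:tor} we treat the third, and we show that for local rings (2) and (3) can differ only in a narrow case.

In section~\ref{S:val} we show that this case occurs, and we settle it for valuation domains. For other non-noetherian local rings in this case we obtain only necessary conditions for (2).

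\section{Preliminaries}
\label{S:pre}
Rings are commutative, apart from endomorphism rings. The residue field at a prime $P$ is denoted by $k(P)$. A \textit{valuation ring} is a ring $V$, possibly with zero divisors, whose ideals form a chain. We shall often use the following rule, which holds because $\ann(x)\subseteq zV$:
\begin{equation}\label{E:can}
\text{if } xy\in xzV \text{ and } xz\ne0, \text{ then } y\in zV.
\end{equation}
The ring $V$ is \textit{maximal} if every finitely solvable system of congruences $x\equiv x_\lambda \bmod I_\lambda$ is solvable. It is \textit{almost maximal} if $V/I$ is maximal for all $I\neq0$. A maximal valuation ring is henselian, and an almost maximal valuation ring which is not a domain is maximal \cite{Gil}. By a theorem of F.~K.~Schmidt, a field with two independent nontrivial henselian valuations is separably closed \cite[\S4.4]{EnPr}.

A ring is \textit{B\'ezout} if its finitely generated ideals are principal. A domain is \textit{h-local} if each nonzero element lies in finitely many maximal ideals and each nonzero prime lies in only one.

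\begin{theorem}[\cite{WiWi}, \cite{Bra}, \cite{ShWi}]
\label{T:fgc}
The FGC-rings are the finite products of B\'ezout rings $A$ with the following properties: $A_P$ is an almost maximal valuation ring for each maximal ideal $P$; there is a unique minimal prime $N$; the submodules of $N$ form a chain; and $A/N$ is h-local.

Over an FGC-ring $A$, every finitely generated module has a unique canonical form $A/I_1\oplus\dots\oplus A/I_n$ with $I_1\subseteq\dots\subseteq I_n\ne A$.
\end{theorem}

From now on $R$ is a local ring with maximal ideal $\m$ and henselization $R^h$. Every finitely generated $R$-module is a finite direct sum of indecomposables, by induction on the number of generators. We refer to \cite{Ray} and \cite{Sta} for standard facts on henselian rings and \'etale algebras. A local domain $D$ is \textit{unibranch} if its integral closure is local, or equivalently if $D^h$ is a domain.

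A \textit{Hensel polynomial} is a monic $f\in R[X]$ with $f\equiv X^{n-1}(X-1)\bmod\m$, where $n=\deg f$. Let $B_f$ be the localization of $R[X]/(f)$ at $(\m,X-1)$, and let $\theta_f$ be the class of $X$. Then $B_f$ is a faithfully flat, essentially \'etale subalgebra of $R^h$.

Every finite subset of $R^h$ lies in some $B_f$. Indeed, by the local structure theorem for \'etale algebras, it lies in the local ring generated by a root $t\in\m R^h$ of a polynomial $\sum_{j=0}^n c_jX^j$ with $c_0\in\m$ and $c_1\notin\m$. We have $t=-c_0/(c_1\theta_f)$ for
$f=X^n-X^{n-1}+\sum_{j\ge2}(-c_1)^{-j}c_jc_0^{j-1}X^{n-j}$.

We put
\[\Sigma_f=\{d\in R\mid B_f=R+dB_f\},\qquad A_f=\Sigma_f^{-1}R.\]
The set $\Sigma_f$ is multiplicative. It contains $f(r)$ for each $r\in1+\m$, since $f(r)$ and $r-\theta_f$ are associates in $B_f$. Conversely, if $d\in\Sigma_f\cap\m$, choose $r\in R$ with $\theta_f-r\in dB_f$; then $f(r)\in dB_f\cap R=dR$. Hence
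\[A_f=R[\,f(r)^{-1}\mid r\in1+\m\,].\]
We identify the primes of $A_f$ with the primes of $R$ modulo which $f$ has no root in $1+\m$. So $R/P$ is not henselian if and only if $P$ is a prime of some $A_f$.

A module is \textit{$\Sigma_f$-torsion} if each of its elements is killed by an element of $\Sigma_f$. It is \textit{$\Sigma_f$-bounded} if a single element of $\Sigma_f$ kills it. A $\Sigma_f$-torsion module is a $B_f$-module in a unique way: if $dx=0$ and $b-r\in dB_f$ with $r\in R$, then $bx=rx$.

In the next two lemmas we fix $f$, omit it from the notation, and put $C=B\otimes_RA$. The first lemma is a form of the usual gluing argument along an analytic isomorphism.

\begin{lemma}
\label{L:desc}
Let $E$ be an $R$-subalgebra of $\End_R(M)$, where $M$ is finitely generated. Let $\varepsilon\in E\otimes B$ be an idempotent whose image in $E\otimes C$ is conjugate to an idempotent of $E\otimes A$. Then $\varepsilon$ is conjugate in $E\otimes B$ to an idempotent of $E$.
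\end{lemma}
\textbf{Proof.}
Each $d\in\Sigma$ acts surjectively on $B/R$. It also acts injectively: if $db\in R$, then $db=dr$ with $r\in R$, and by flatness $b-r\in\ann_R(d)B=\ann_R(d)(R+dB)\subseteq R$. Hence the injections $E\to E\otimes B$ and $E\otimes A\to E\otimes C$ have the same cokernel. So an element of $E\otimes B$ whose image lies in $E\otimes A$ belongs to $E$.

The ring $E\otimes B$ embeds in $\End_B(M\otimes B)$. By the Cayley--Hamilton theorem, the elements of $1+\m(E\otimes B)$ are therefore units of $E\otimes B$.

Write the image of $\varepsilon$ as $g\varepsilon_0g^{-1}$ with $\varepsilon_0\in E\otimes A$. Choose $d\in\Sigma\cap\m$ such that $dg^{-1}$ is the image of some $z\in E\otimes B$. Since $C=A+d^2B$, there is $y\in E\otimes B$ with $g_0=g+d^2y\in E\otimes A$. Then $g_0=hg$, where $h=1+dyz$ is a unit of $E\otimes B$. As $C$ is faithfully flat over $A$, $g_0$ is a unit of $E\otimes A$. The image of $h\varepsilon h^{-1}$ is $g_0\varepsilon_0g_0^{-1}$, so $h\varepsilon h^{-1}\in E$. \qed

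\begin{lemma}
\label{L:uni}
Assume that $R/P$ is unibranch for every prime $P$.
\begin{enumerate}
\item For each prime $P$ of $R$, the ideal $PB$ is prime, and $B\otimes R_P$ is local with maximal ideal generated by $P$. Its residue field $k(P)(\theta)$ is finite and separable over $k(P)$. It differs from $k(P)$ exactly when $P$ is a prime of $A$.
\item If $P$ is a maximal ideal of $A$, there is a Hensel polynomial of degree at least $2$ which is irreducible over $k(P)$.
\item If $R_P$ is a valuation ring for each maximal ideal $P$ of $A$, then $A$ is B\'ezout.
\end{enumerate}
\end{lemma}
\textbf{Proof.}
Put $D=R/P$, $K=k(P)$, $\bar B=B/PB$ and $L=B\otimes K$.

(1) The ring $\bar B\subseteq D^h$ is a domain, so $L$ is a finite separable field extension of $K$. Thus exactly one prime of $B$ lies over each prime of $R$, and going-down shows that $B\otimes R_P$ is local. By faithful flatness $\bar B\cap K=D$. Hence $L=K$ if and only if $\bar B=D$.

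(2) Each nonzero ideal of $D$ meets the image of $\Sigma$. So $L=K+d\bar B$ for all nonzero $d\in D$. Let $\omega_1,\dots,\omega_n$ be a basis of $L$ over $K$; here $n\ge2$. For $y\in L^n$, let $\chi_y$ be the characteristic polynomial of $\sum\omega_i\otimes y_i$ in the $L$-algebra $L\otimes_KL$. This algebra has a direct factor $L$, so $\chi_e=X^{n-1}(X-1)$ for some $e\in L^n$.

The coefficients of $\chi_y$ are polynomials in $y$ over $K$. Clearing denominators, we find a nonzero $d\in D$ such that $y-e\in d\bar B^n$ implies $\chi_y-\chi_e\in\m\bar B[X]$. Take such a $y$ in $K^n$. Then $\chi_y$ is a Hensel polynomial over $\bar B\cap K=D$. It is a power of the minimal polynomial of an element of $L$, and it has a simple root in $D^h$. So it is irreducible, and it remains to lift it to $R$.

(3) Let $a,b\in A$ and $z=a+b\theta$. At each maximal ideal $P$ of $A$, one of $a,b$ divides the other and the residue of $\theta$ is outside $k(P)$. Hence $zC=aC+bC$. Write $b=zb'$ with $b'\in C$. Choose $d\in\Sigma\cap\m$ such that $db'$ comes from $B$, and $r\in R$ with $r-\theta\in d^2B$. Then $a+br=z(1+b'(r-\theta))$, and the last factor comes from a unit of $B$. By faithful flatness, $aA+bA=(a+br)A$. \qed

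\section{Modules with local endomorphism rings}
\label{S:loc}
Our main result is the following.

\begin{theorem}
\label{T:main}
Let $R$ be a local ring. Consider the following conditions:
\begin{itemize}
\item[(a)] $R/P$ is unibranch for every prime ideal $P$.
\item[(b)] $A_f$ is an FGC-ring for every Hensel polynomial $f$.
\item[(c)] For every Hensel polynomial $f$ and every ideal $I$, the $\Sigma_f$-torsion submodule of $R/I$ is $\Sigma_f$-bounded.
\end{itemize}
Then:
\begin{enumerate}
\item $R$ is a strong KS-ring if and only if it satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}.
\item If $R$ is a KS-ring, it satisfies \textup{(a)} and \textup{(b)}.
\item If $R$ is a KS-ring but not a strong one, there is a prime $P$ such that $R/P$ is not henselian and $(R/P)^h$ has finite rank over $R/P$.
\end{enumerate}
\end{theorem}

The zero ring counts as an FGC-ring; the henselian case is the one in which all $A_f$ vanish. For noetherian rings we shall deduce:

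\begin{theorem}
\label{T:noeth}
For a noetherian local ring $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is a KS-ring.
\item $R$ is a strong KS-ring.
\item For every prime $P$, either $R/P$ is henselian, or $R/P$ is unibranch and $R_P$ is a principal ideal ring.
\end{enumerate}
\end{theorem}

\textbf{Proof of the sufficiency in Theorem~\ref{T:main}(1).}
Assume (a), (b) and (c). Let $M\ne0$ be finitely generated and suppose that $E=\End_R(M)$ is not local. We show that $M$ decomposes.

Choose $\varphi\in E$ such that neither $\varphi$ nor $1-\varphi$ is a unit. The finite $R$-algebra $R[\varphi]$ is not local, so $R[\varphi]\otimes R^h$ has a nontrivial idempotent $\varepsilon$. It lies in $E\otimes B_f$ for some $f$. We use the notation $\Sigma,A,B,C$ for this $f$.

We claim that every ideal of $C$ is extended from $A$, and that $C$ is an FGC-ring. Let $P$ be a maximal ideal of $A$. By Lemma~\ref{L:uni}, $C_P$ is local, and it is essentially \'etale over the almost maximal valuation ring $R_P$. If $R_P$ is a domain, $C_P$ is therefore a valuation domain with the same value group. Otherwise $R_P$ is maximal, hence henselian. Then $C_P$ is finite and free over $R_P$, with a basis lifting a basis of its residue field. In both cases each element of $C_P$ is a unit times an element of $R_P$.

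It follows that $I\mapsto IC$ is a bijection between the ideals of $A$ and those of $C$, which preserves inclusions and products. Also $C$ is B\'ezout. For each nonzero proper ideal $\fa$ of $R_P$, the ring $C_P/\fa C_P$ is finite over the maximal ring $R_P/\fa$, so it is maximal. Now Theorem~\ref{T:fgc} gives the claim.

By comparing canonical forms, we see that $Y\mapsto Y\otimes_AC$ is a bijection on isomorphism classes of finitely generated modules. Moreover $(J:I)C=(JC:IC)$ for all ideals $I,J$ of $A$. Hence $\End_A(Y)\otimes C=\End_C(Y\otimes C)$ for every finitely generated $Y$.

By (c) and induction on the number of generators, the $\Sigma$-torsion submodule $tM$ of $M$ is $\Sigma$-bounded. Write $M=F/\Omega$ with $F$ free of finite rank. After multiplication by an element of $\Sigma$, any endomorphism of $M\otimes A$ is induced by a map $F\to M$ which sends $\Omega$ into $tM$. After a second multiplication this map kills $\Omega$. Therefore $E\otimes A=\End_A(M\otimes A)$, and $E\otimes C=\End_C(M\otimes C)$.

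The image and the kernel of $\varepsilon$ on $M\otimes C$ are isomorphic to $Y\otimes C$ and $Y'\otimes C$ for some $A$-modules $Y,Y'$. Necessarily $Y\oplus Y'\simeq M\otimes A$. So $\varepsilon$ is conjugate in $E\otimes C$ to an idempotent of $E\otimes A$. By Lemma~\ref{L:desc}, $E$ has a nontrivial idempotent. \qed

\section{Uniqueness of decompositions}
\label{S:uni}
Throughout this section $R$ is a local KS-ring. We prove Theorem~\ref{T:main}(2). Uniqueness is used only through the next lemma.

\begin{lemma}
\label{L:key}
Let $M=F/\Omega$ be indecomposable, where $F$ is free of finite rank and $\Omega\subseteq\m F$.
\begin{enumerate}
\item If $\alpha\in\End_R(F)$ and $\alpha\Omega\subseteq\Omega$, then $\alpha\Omega=\Omega$ or $(1-\alpha)\Omega=\Omega$.
\item If $\alpha\in\End_R(M)$, then $\alpha$ or $1-\alpha$ is injective.
\end{enumerate}
\end{lemma}
\textbf{Proof.}
Recall that a surjective endomorphism of a finitely generated module is bijective. Put $\alpha_1=\alpha$ and $\alpha_2=1-\alpha$.

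(1) Let $M_i=F/\alpha_i\Omega$. Then $\alpha_i$ induces a map $M\to M_i$. The composites of these maps with the natural surjections $M_i\to M$ add up to $1_M$. So $M$ is a summand of $M_1\oplus M_2$, and by uniqueness it is a summand of some $M_i$. Since $M$ and $M_i$ need the same number of generators, $M\simeq M_i$. Thus the natural surjection $M_i\to M$ is bijective.

(2) The map $\alpha_i$ factors through $M/\ker\alpha_i$. As above, $M$ is a summand of $M/\ker\alpha_i$ for some $i$. The resulting surjection $M\to M/\ker\alpha_i\to M$ is bijective. \qed

\begin{proposition}
\label{P:uni}
Every factor domain $D$ of $R$ is unibranch.
\end{proposition}
\textbf{Proof.}
The ring $D$ is a KS-ring. Suppose that its integral closure $\bar D$ contains $a$ such that $a$ and $1-a$ are nonunits. Write $D[a]=F/\Omega_0$, with $F$ free over $D$ of minimal rank. Lift multiplication by $a$ to $\alpha\in\End_D(F)$. Choose a finitely generated $\alpha$-stable submodule $\Omega\subseteq\Omega_0$ of the same rank as $\Omega_0$.

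In a direct decomposition of $F/\Omega$, the summand of rank one maps onto $D[a]$, so it needs as many generators as $F$. Hence $F/\Omega$ is indecomposable. By Lemma~\ref{L:key} and symmetry, we may assume $\alpha\Omega=\Omega$. Then $\alpha$ is an automorphism of $\Omega$, so its determinant $w$ on the vector space spanned by $\Omega$ is a unit of $\bar D$. But $aw=\det\alpha\in\m D$, since $\alpha$ is not surjective. Thus $a\in\m\bar D$ and $1-a$ is a unit, a contradiction. \qed

\bigskip
Now fix $A=A_f$. To a maximal ideal $P$ of $A$ we attach the following objects. Let $g$ be given by Lemma~\ref{L:uni}(2), let $S=R[X]/(g)$, and let $\alpha$ be the class of $X$. Put $K=k(P)$, and let $L$ be the field $S\otimes K$.

Let $\Lambda_1,\dots,\Lambda_4$ be the $S$-submodules of $S^2$ generated by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\alpha)$. We note that
\begin{equation}\label{E:four}
\text{a $K$-endomorphism of $L^2$ preserving all $\Lambda_i\otimes K$ is a scalar from $L$.}
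\end{equation}
Indeed, it has the form $\psi\oplus\psi$, where $\psi$ commutes with $\alpha$.

Let $F$ be a free $S$-module of finite rank. We call an $S$-submodule $\Omega\subseteq PF$ \textit{rigid} if $0$ and $1$ are the only idempotents of $\End_K(F\otimes K)$ induced by $R$-endomorphisms of $F$ which preserve $\Omega$.

\begin{lemma}
\label{L:rigid}
A rigid submodule $\Omega$ has no factor $S$-module isomorphic to $S/\fa S$, with $\fa$ a proper ideal of $R$.
\end{lemma}
\textbf{Proof.}
An idempotent endomorphism of $F/\Omega$ lifts to an endomorphism of $F$ preserving $\Omega$, so it is $0$ or $1$ modulo $P$. By Nakayama's lemma, $F/\Omega$ is indecomposable over $R$. Neither $\alpha$ nor $1-\alpha$ is surjective on $S/\fa S$, so Lemma~\ref{L:key}(1) applies. \qed

\bigskip
We now construct three kinds of rigid submodules. The first is a Kronecker module, like those of Warfield \cite{War}.

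\begin{proposition}
\label{P:val}
For each maximal ideal $P$ of $A$, $R_P$ is a valuation ring.
\end{proposition}
\textbf{Proof.}
Otherwise there are $a,b\in P$, neither of which divides the other in $R_P$. Put $I=Pa+Pb$. Then $xa+yb\in I$ implies $x,y\in P$. Let $F=S$ and $\Omega=(a+b\alpha)S+IS$, so that $\Omega/IS\simeq S/PS$.

Let $\varphi\in\End_R(S)$ preserve $\Omega$. For each $x\in S$ there is $x'\in S$ with
$a\varphi(x)+b\varphi(\alpha x)\equiv ax'+b\alpha x'\bmod IS$.
Hence $\varphi(\alpha x)\equiv\alpha\varphi(x)\bmod PS$, and $\varphi$ induces a scalar from $L$. So $\Omega$ is rigid, contrary to Lemma~\ref{L:rigid}. \qed

\bigskip
Unsolvable systems of congruences are the classical source of noncyclic indecomposable modules over valuation rings \cite{SaZa}. Here we must encode four subspaces by means of a single such system.

\begin{proposition}
\label{P:max}
For each maximal ideal $P$ of $A$, $R_P$ is almost maximal.
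\end{proposition}
\textbf{Proof.}
Put $V=R_P$ and $\p=PV$, and suppose that $V$ is not almost maximal.

\textit{Step 1: a missing limit.} There is a finitely solvable, unsolvable system of congruences whose moduli have intersection $I\ne0$. It defines an element
\[u\in\widehat V=\varprojlim_{r\notin I}V/rV\]
outside the image of $V$. There is no smallest ideal $rV$ with $r\notin I$. For $w\in\widehat V$, we denote by $w_r\in V$ a representative modulo $rV$, and we write $w\in V$ if $w$ is in the image of $V$. ``For small $r$'' means for all $r\in r_0V\setminus I$, for some $r_0\notin I$.

We may assume $I\p\ne0$. To see this, take $s\in\p\setminus I$ and write $u_{sr}-u_s=su'_r$ for $r\notin(I:s)$. By \eqref{E:can} the $u'_r$ form a compatible system. A solution $t$ of it would give $u=u_s+st$. So we can replace $I$ by $(I:s)$, and $s(I:s)=I\ne0$.

The set $Q=\{c\in V\mid cr\in I\text{ for some }r\notin I\}$ is a prime ideal. It kills $\widehat V/V$, since $cr\in I$ implies $cw=cw_r$. Each $c\notin Q$ acts injectively on $\widehat V/V$. Indeed, if $cw=t\in V$, then $cw_{cr}-t\in crV$ for all $r\notin I$; so $t=ct'$, and $w=t'$ by \eqref{E:can}.

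We now choose $a\in I$ and $\pi\in\p$ with $\pi^{28}a\ne0$, and arrange that
\begin{equation}\label{E:norm}
b,b'\in V\text{ and }bu+\pi b'u^2\in V\quad\Longrightarrow\quad b\in\p.
\end{equation}

Suppose $Q=\p$. Then $\p$ is not principal, because there is no smallest $rV$. So $\p=\p^2$, and $a,\pi$ exist since $I\p\ne0$. Here \eqref{E:norm} holds because $\pi$ kills $\widehat V/V$.

Suppose $Q\ne\p$. Take $\pi\in\p\setminus Q$. Then $I=\pi I$, so $a$ exists. If \eqref{E:norm} fails, then $u+b_0u^2\in V$ for some $b_0\in V$, and necessarily $b_0\notin Q$. In that case we replace $u$ by $b_0u$. This works because $bb_0u+\pi b'b_0^2u^2\in V$ implies $(b-\pi b')b_0u\in V$, whence $b-\pi b'\in Q$.

\textit{Step 2: the module.} Let $J$ be the proper ideal $\{x\in V\mid rx\in aV\text{ for some }r\notin I\}$. If $x\in J$, then $rx\in a\p$ for small $r$; when $Q\neq\p$, we even have $rx\in\pi^9aV$ for small $r$. For each $s\notin I$ we fix $x_s\in J$ with $sx_s=a$.

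We define free $S_P$-modules $U=\bigoplus U_i$ and $Y=\bigoplus Y_j$, integers $d_i$ and $w_j$, ideals $\fa_j$ of $V$, and an $S_P$-linear map $c=(c_{ji}):U\to Y$.
\begin{itemize}
\item If $Q\ne\p$, we take $U=U_0=S_P^2$ and $d_0=0$. For $1\le j\le4$ we take
\[Y_j=S_P,\qquad w_j=20+j,\qquad \fa_j=\pi^{20+2j}aV,\]
and $c_{j0}$ is a surjection with kernel $(\Lambda_j)_P$.
\item If $Q=\p$, we take, for $1\le i,j\le4$,
\[U_i=Y_j=S_P,\quad d_i=i,\quad w_j=25-j,\quad \fa_j=\pi^{w_j}aV,\quad c_{ji}=\delta_{ji}.\]
We add $Y_0=S_P^2$, with $w_0=25$ and $\fa_0=\pi^{25}a\p$, and $c_{0i}$ is an isomorphism of $U_i$ onto $(\Lambda_i)_P$.
\end{itemize}
In both cases $\pi^{28}aV\subseteq\fa_j\subseteq\pi^{w_j}aV$ and $w_j-d_i\ge17$. Put
\[\gamma=(\pi^{w_j-d_i}c_{ji}):U\to Y,\qquad\Omega_U=\bigoplus\pi^{d_i}JU_i,\qquad\Omega_Y=\bigoplus\fa_jY_j.\]
If $x\in\Omega_U$, then $r\gamma x\in\p\Omega_Y$ for small $r$. So $u_r\gamma x$ is constant modulo $\p\Omega_Y$ for small $r$. Let
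\[\Omega=\{(x,y)\in\Omega_U\oplus Y\mid y-u_r\gamma x\in\Omega_Y\text{ for small }r\}\subseteq\p(U\oplus Y).\]
Sending $(x,y)$ to the class of $y-u_r\gamma x$ gives a surjection $\Omega\to\Omega_Y/\p\Omega_Y$. Its component of index $1$ is an $S_P$-linear surjection $\lambda:\Omega\to L$.

\textit{Step 3: its endomorphisms.} Let $\varphi(x,y)=(px+ey,\ zx+qy)$ be a $V$-endomorphism of $U\oplus Y$ preserving $\Omega$. Since $\pi^{17}$ divides $\gamma$, we have $e\gamma\Omega_U\subseteq\Omega_U$ and $\gamma e\Omega_Y\subseteq\Omega_Y$. Apply $\varphi$ to $(0,y)$ with $y\in\Omega_Y$, and to $(x,u_r\gamma x)$ with $x\in\Omega_U$. We get $q\Omega_Y\subseteq\Omega_Y$, $p\Omega_U\subseteq\Omega_U$, and, for each $x\in\Omega_U$,
\begin{equation}\label{E:rel}
\bigl(z+u_r(q\gamma-\gamma p)-u_r^2\gamma e\gamma\bigr)x\in\Omega_Y\quad\text{for small }r.
\end{equation}

If $d_i>d_k$, then $\pi^{d_i-d_k}$ divides each entry $t$ of the block $p_{ik}:U_k\to U_i$. This concerns only the case $Q=\p$. If it were false, then $\pi^{d_i-d_k}=tt'$ with $t'\in\p$. Take $s\notin I$ with $t's\in I$. Since $t\pi^{d_k}x_s\in\pi^{d_i}J$, there is $r\notin I$ with
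$rt\pi^{d_k}x_s\in\pi^{d_i}aV=t\pi^{d_k}x_st'sV$.
By \eqref{E:can}, $r\in t'sV\subseteq I$, which is absurd.

If $w_j>w_k$, the inclusion $q_{jk}\fa_kY_k\subseteq\fa_jY_j$ and \eqref{E:can} show that $\pi^{w_j-w_k}$ divides $q_{jk}$. If moreover $Q\ne\p$ or $j=0$, the entries of $q_{jk}$ lie in $\pi^{w_j-w_k}\p$.

We can therefore choose $\psi\in\End_V(U)$ and $\chi\in\End_V(Y)$ with
\begin{align*}
p_{ik}&=\pi^{d_i-d_k}\psi_{ik}\ \text{ if }d_i>d_k,&\psi_{ik}&=\pi^{d_k-d_i}p_{ik}\ \text{ otherwise},\\
q_{jk}&=\pi^{w_j-w_k}\chi_{jk}\ \text{ if }w_j>w_k,&\chi_{jk}&=\pi^{w_k-w_j}q_{jk}\ \text{ otherwise},
\end{align*}
and such that $\chi_{jk}\equiv0\bmod\p$ for $j\ne k$ whenever $Q\ne\p$ or $j=0$.

An entry of the $(j,i)$ block of the matrix in \eqref{E:rel} now has the form
\[z_0+\pi^{w_j-d_i}(bu_r+\pi b'u_r^2),\]
where $z_0$ and $b$ are the corresponding entries of $z$ and of $\chi c-c\psi$. By \eqref{E:rel}, its product with $\pi^{d_i}x_s$ lies in $\pi^{w_j}x_ssV$ for small $r$. Using \eqref{E:can}, we get first $z_0=\pi^{w_j-d_i}z_1$ for some $z_1\in V$, and then $z_1+bu_r+\pi b'u_r^2\in sV$ for small $r$. As $s\notin I$ is arbitrary, $z_1+bu+\pi b'u^2=0$ in $\widehat V$. By \eqref{E:norm}, $b\in\p$. Denoting reduction modulo $\p$ by a bar, we have proved
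\[\bar z=0,\qquad\bar\chi\bar c=\bar c\bar\psi.\]

If $Q\ne\p$, then $\bar\chi$ is block diagonal. So $\bar\psi$ preserves the kernel of each $\bar c_{j0}$. By \eqref{E:four} it is a scalar $t\in L$, and then every $\bar\chi_{jj}$ equals $t$.

If $Q=\p$, then $\bar\chi=\bar\chi_{00}\oplus\bar\chi'$. Here $\bar\chi'$ is block upper triangular, $\bar\psi$ is block lower triangular, and $\bar\chi'=\bar\psi$. So both are block diagonal, and $\bar\chi_{00}\bar c_{0i}=\bar c_{0i}\bar\psi_{ii}$. By \eqref{E:four}, $\bar\chi_{00}$ is a scalar $t\in L$, and then every $\bar\psi_{ii}$ equals $t$.

In both cases $\bar\varphi$ is block triangular with all diagonal blocks equal to $t$. If $\bar\varphi$ is idempotent, it is therefore $0$ or $1$.

\textit{Step 4: return to $R$.} Write $U\oplus Y=F_P$ with $F$ free over $S$. After scaling $\lambda$, we may assume that it takes the value $1$ at an element of $\Omega$ coming from $F$. Put
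\[\Omega'=\{x\in F\mid x/1\in\Omega\text{ and }\lambda(x/1)\in S/PS\}.\]
Then $\Omega'\subseteq PF$ and $\Omega'_P=\Omega$, so $\Omega'$ is rigid by Step 3. It maps onto $S/PS$, contrary to Lemma~\ref{L:rigid}. \qed

\bigskip
The third construction follows the use of multiple points by Pierce \cite{Pie} and by R.~and S.~Wiegand \cite{WiWi}. The ultrafilter argument goes back to Hindman \cite{Hin}.

\begin{proposition}
\label{P:min}
Every factor ring of $A$ has finitely many minimal primes.
\end{proposition}
\textbf{Proof.}
Suppose not. We first find a factor ring $\bar A$ of $A$, a maximal ideal $P$ of $A$, and nonzero elements $x_\nu\in\bar A$ such that:
\begin{itemize}
\item[$(*)$] the sum of the $Ax_\nu$ is direct, and the $x_\nu$ fall into four disjoint families, each with annihilator contained in $P$.
\end{itemize}
For a sequence of primes $(Q_m)_{m\in\mathbb N}$ of $A$ and $G\subseteq\mathbb N$, write $Q_G=\bigcap_{m\in G}Q_m$. Call the sequence \textit{separated} if $Q_G+Q_{G'}=A$ whenever $G$ and $G'$ are disjoint.

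Assume first that no sequence is separated. A reduced ring of finite Goldie dimension has finitely many minimal primes. So some reduced factor ring of $A$ contains nonzero elements $x_m$ $(m\in\mathbb N)$ with pairwise products zero. Choose primes $Q_m$ of that ring with $x_m\notin Q_m$, and put $\bar A=A/Q_{\mathbb N}$. In $\bar A$ the sum of the $Ax_m$ is direct, and $\ann(x_m)=Q_m$.

Divide $\mathbb N$ into infinitely many infinite sets. In the $k$-th one, choose disjoint subsets $E_k,E'_k$ such that $Q_{E_k}+Q_{E'_k}$ lies in a prime $P_k$. Next choose disjoint $G,G'$ such that $P_G+P_{G'}$ lies in a maximal ideal $P$. The four index sets $\bigcup_{k\in G}E_k$, $\bigcup_{k\in G}E'_k$, $\bigcup_{k\in G'}E_k$ and $\bigcup_{k\in G'}E'_k$ give $(*)$.

Assume now that $(Q_m)$ is separated. Then $A/Q_{\mathbb N}\subseteq\prod A/Q_m$ contains the characteristic function $x_E$ of each $E\subseteq\mathbb N$. Let $\bar A$ be its quotient by the ideal of finitely supported elements. Take a family $\mathcal E$ of $2^{\aleph_0}$ infinite subsets of $\mathbb N$ with pairwise finite intersections. The $x_E$ with $E\in\mathcal E$ are nonzero orthogonal idempotents of $\bar A$.

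The subsets of $\mathbb N$ which meet fewer than $2^{\aleph_0}$ members of $\mathcal E$ in an infinite set form a proper ideal of sets. Let $\mathcal U$ be an ultrafilter disjoint from it. By transfinite recursion, choose distinct sets $E(Z,i)\in\mathcal E$, for $Z\in\mathcal U$ and $1\le i\le4$, with $E(Z,i)\cap Z$ infinite. Let $P$ be a maximal ideal containing the prime $\{a\in A\mid\{m\mid a\in Q_m\}\in\mathcal U\}$. If $a\notin P$, then $Z=\{m\mid a\notin Q_m\}$ belongs to $\mathcal U$, and $ax_{E(Z,i)}\ne0$ for each $i$. So $(*)$ holds again.

Let $R/I$ be the image of $R$ in $\bar A$. Clearing denominators, we may assume $x_\nu\in R/I$. Let $J_i/I$ be the ideal of $R/I$ generated by the $i$-th family. Then $J_i\subseteq P$, since $J_i$ kills the other families. Put $F=S^2$ and $\Omega=IF+\sum_iJ_i\Lambda_i$.

If $\varphi$ preserves $\Omega$, it preserves $\Omega\cap J_iF=IF+J_i\Lambda_i$. So the entries of the induced map $\Lambda_i\to F/\Lambda_i$ kill $J_i/I$, and hence lie in $P$. By \eqref{E:four}, $\Omega$ is rigid. But $\Omega/IF$ is a direct sum of the modules $S/\ann_R(x_\nu)S$, contrary to Lemma~\ref{L:rigid}. \qed

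\bigskip
\textbf{Proof of Theorem~\ref{T:main}(2).}
Condition (a) is Proposition~\ref{P:uni}. By Propositions~\ref{P:val} and~\ref{P:max} and Lemma~\ref{L:uni}(3), $A$ is a B\'ezout ring whose localizations at maximal ideals are almost maximal.

We claim that no prime $Q$ lies in two distinct maximal ideals $P,P'$ of $A$ with $QR_P\ne0$ and $QR_{P'}\ne0$. Otherwise, enlarge $Q$ to the greatest prime contained in $P\cap P'$. Then $R_P/QR_P$ and $R_{P'}/QR_{P'}$ are independent nontrivial valuation rings of $k(Q)$. They are maximal, hence henselian. By Schmidt's theorem $k(Q)$ is separably closed, contrary to Lemma~\ref{L:uni}(1).

The minimal primes of $A$ are pairwise comaximal, and finite in number by Proposition~\ref{P:min}. So $A$ is a finite product of rings $A'$, each with a unique minimal prime $N$. By the claim, $N$ is nonzero at no more than one maximal ideal, so its submodules form a chain. Also by the claim, every other prime of $A'$ lies in only one maximal ideal. Together with Proposition~\ref{P:min}, this shows that $A'/N$ is h-local. Now (b) follows from Theorem~\ref{T:fgc}. \qed

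\section{Unbounded torsion}
\label{S:tor}
Two more lemmas will complete the proof of Theorem~\ref{T:main}. The first allows us to change the Hensel polynomial.

\begin{lemma}
\label{L:change}
Assume \textup{(a)} and \textup{(b)}. Let $f,g$ be Hensel polynomials, and let $T$ be a $\Sigma_f$-torsion ideal of a factor ring of $R$. Then $dT$ is $\Sigma_g$-torsion for some $d\in\Sigma_f$.
\end{lemma}
\textbf{Proof.}
It suffices to show that $T\otimes A'$ is $\Sigma_f$-bounded for each factor $A'$ of $A_g$ given by Theorem~\ref{T:fgc}. Write $T\otimes A'=J'/I'$, and let $N$ be the minimal prime of $A'$. We may assume that $N$ misses $\Sigma_f$, since otherwise $A'$ itself is $\Sigma_f$-bounded. As $J'/I'$ is $\Sigma_f$-torsion, either $I'\not\subseteq N$ or $J'\subseteq N$. In both cases $J'/I'$ is nonzero at only finitely many maximal ideals $P$. So it is enough to bound each nonzero $T_P$.

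Let $V=R_P$ and $\fa=\ann_V(T_P)$. If $V$ is a domain, then $I'_P\ne0$, so $\fa\ne0$. Hence $V/\fa$ is maximal in every case. Given $b\in B_f$, choose $r_d\in R$ with $b-r_d\in dB_f$, for each $d\in\Sigma_f$. The congruences $t\equiv r_d\bmod(dV+\fa)$ are finitely solvable. A solution $t\in V$ acts on $T_P$ as $b$ does. We obtain an $R$-algebra homomorphism $B_f\to V/\fa$.

If $\fa$ missed $\Sigma_f$, this would give a homomorphism $B_f\otimes k(Q)\to k(Q)$ of $k(Q)$-algebras for some prime $Q$ of $A_f$. This contradicts Lemma~\ref{L:uni}(1). \qed

\begin{lemma}
\label{L:tor}
Let $g$ be a Hensel polynomial of degree $n\ge2$ which is irreducible over $K=k(P)$, and put $\theta=\theta_g$. Let $T$ be a $\Sigma_g$-torsion ideal of $R/I$. Suppose that the action of $B_g$ on $T$ extends to a commutative $B_g$-algebra $\Gamma$, and that $\ann_\Gamma(T)$ lies in a prime $\mathfrak P$ of $\Gamma$ over $P$. Then:
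\begin{enumerate}
\item $R$ is not a strong KS-ring.
\item If $R$ is a KS-ring, then $k(\mathfrak P)=K(\theta)$.
\end{enumerate}
\end{lemma}
\textbf{Proof.}
We have $I\subseteq P$, and $T\subseteq P/I$ since $P$ misses $\Sigma_g$. Let $v\in\Gamma^N$ be a column with $v_1=1$ whose entries are linearly independent over $K$ in $k(\mathfrak P)$. We claim that
\[M_v=(R/I)^N/vT,\qquad\text{where } vT=\{(v_1x,\dots,v_Nx)\mid x\in T\},\]
is indecomposable. An idempotent endomorphism lifts to a matrix $\varphi$ over $R$ which preserves $vT$ and is idempotent modulo $P$. Put $\lambda=(\varphi v)_1$. The entries of $\varphi v-\lambda v$ kill $T$, so $\varphi v\equiv\lambda v\bmod\mathfrak P$. Hence $\lambda\equiv0$ or $1$. By independence, $\varphi\equiv0$ or $1$ modulo $P$, and Nakayama's lemma gives the claim.

(1) Let $v'=(1,\theta,\dots,\theta^{n-1})^t$, and let $\alpha$ be the companion matrix of $g$ for which $\alpha v'=\theta v'$. Then $\alpha$ induces an endomorphism of $M_{v'}$. Neither $\alpha$ nor $1-\alpha$ is surjective modulo $\m$, so $\End_R(M_{v'})$ is not local.

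(2) Suppose that the residue of some $u\in\Gamma$ lies outside $K(\theta)$. Then the claim applies to $v=(v',uv')\in\Gamma^{2n}$, and $\alpha$ acts diagonally on $M_v$. Take $0\ne x\in T$, then $d\in\Sigma_g$ with $dx=0$, and $r\in R$ with $\theta-r\in dB_g$. Write $g=(X-r)g_1+g(r)$. Then $g(r)\in dR$, and $g_1(r)$ is a unit. Put $\beta=g_1(r)^{-1}g_1(\alpha)$.

The element $\xi=(0,v'x)$ is not in $vT$, and $(1-\beta)\xi=0$. Next choose a column $y$ of $\alpha-r$ with a unit entry, and put $\eta=(yx,0)$. Then $\eta\ne0$ and $\beta\eta=0$. If $\eta$ were in $vT$, we would have $\alpha\eta=\theta\eta=r\eta$, and so $\beta\eta=\eta$. Thus $\eta\notin vT$. Hence neither $\beta$ nor $1-\beta$ is injective on $M_v$, contrary to Lemma~\ref{L:key}(2). \qed

\bigskip
\textbf{End of the proof of Theorem~\ref{T:main}.}
Let $R$ be a KS-ring for which (c) fails. We must show that $R$ is not a strong KS-ring, and find a prime as in (3). We know that (a) and (b) hold.

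There is a $\Sigma_f$-torsion ideal $T$ of some $R/I$ whose annihilator misses $\Sigma_f$. So $\ann(T)$ lies in a maximal ideal $P$ of $A_f$. Take $g$ as in Lemma~\ref{L:uni}(2). Let $u\in R^h$, and choose a Hensel polynomial $g_0$ such that $\Gamma=B_{g_0}$ contains $\theta_g$ and $u$.

By Lemma~\ref{L:change}, after replacing $T$ by $dT$ with $d\in\Sigma_f$, we may assume that $T$ is both $\Sigma_g$-torsion and $\Sigma_{g_0}$-torsion. We still have $\ann_R(T)\subseteq P$. By Lemma~\ref{L:uni}(1), each element of $\Gamma\setminus P\Gamma$ divides an element of $R\setminus P$. Hence $\ann_\Gamma(T)$ lies in the prime $P\Gamma$.

By Lemma~\ref{L:tor}, $R$ is not a strong KS-ring, and the image of $u$ in $(R/P)^h$ lies in $k(P)(\theta_g)$. Since $u$ is arbitrary, $(R/P)^h$ has finite rank. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:noeth}.}
Condition (c) is automatic. So by Theorem~\ref{T:main}, each of (1) and (2) is equivalent to (a) and (b) together. The noetherian FGC-rings are the principal ideal rings, and every prime $P$ with $R/P$ non-henselian is a prime of some $A_f$. Hence (a) and (b) imply (3).

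Conversely, (3) gives (a), since henselian domains are unibranch. Then each $A_f$ is B\'ezout by Lemma~\ref{L:uni}(3). So it is a principal ideal ring, and (b) holds. \qed

\begin{example}
\textnormal{Let $D$ be a non-henselian discrete valuation domain. Then $D[t]/(t^n)$ is a strong KS-ring for every $n\ge1$, whereas $D[s,t]/(s,t)^2$ is not a KS-ring. So, unlike the henselian property, the Krull--Schmidt property is sensitive to nilpotent elements.}
\end{example}

\section{Valuation domains}
\label{S:val}
Real closed fields already appear in the work of V\'amos \cite{Vam} on torsion-free modules of finite rank. They are also responsible for the exception in the following theorem.

\begin{theorem}
\label{T:val}
Let $V$ be a valuation domain.
\begin{enumerate}
\item $V$ is a strong KS-ring if and only if $V/P$ is henselian for every nonzero prime $P$.
\item $V$ is a KS-ring but not a strong one if and only if there is a nonzero prime $P$ such that $V_P$ is almost maximal, the field $K=k(P)$ is real closed, and the completion of $K$ for the valuation ring $V/P$ is $K(\sqrt{-1})$.
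\end{enumerate}
\end{theorem}

\textbf{Proof of (1) and of the necessity in (2).}
If $V/P$ is henselian for all $P\ne0$, each $A_f$ is zero or the field of fractions of $V$. Then (a), (b) and (c) are clear.

Otherwise $A_f=V_P$ for some $f$ and some nonzero, nonmaximal $P$. Put $D=V/P$ and $K=k(P)$, and take $0\ne a\in P$. The ideal $T=aV_P/aV\simeq K/D$ of $V/aV$ is $\Sigma_f$-torsion and has annihilator $P$. So (c) fails, and (1) is proved.

Suppose in addition that $V$ is a KS-ring. Then $V_P$ is almost maximal. Since $T$ is divisible over $D$, Lemma~\ref{L:change} shows that it is $\Sigma_g$-torsion for every $g$. So every proper factor ring of $D$ is henselian, and hence so is the completion $\widehat D=\End_D(T)$. Take $g$ as in Lemma~\ref{L:uni}(2). By Lemma~\ref{L:tor}, with $\Gamma=\widehat D$ and $\mathfrak P=0$, the completion of $K$ is $K(\theta_g)$.

Let $\widetilde L\supseteq K(\theta_g)$ be a splitting field of $g$ over $K$. The extensions of $D$ to $\widetilde L$ are conjugate and one of them extends $\widehat D$, so all are henselian. There are at least two, because the roots of $g$ are conjugate and include both units and nonunits.

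Two distinct extensions are independent. Otherwise they have a common nontrivial coarsening, which lies over $D_{P'}$ for some prime $P'\ne0$ of $D$. They then induce distinct extensions of the henselian ring $D/P'$ to its residue field, which is impossible.

By Schmidt's theorem, $\widetilde L$ is separably closed. By the Artin--Schreier theorem, $K$ is real closed and $K(\theta_g)=K(\sqrt{-1})$. \qed

\bigskip
The converse needs some preparation. The first lemma is probably well known.

\begin{lemma}
\label{L:bound}
Let $O$ be the valuation ring of a complete, nontrivially valued field $L$. An $O$-submodule $Y\subseteq L^m$ which spans $L^m$ and contains no line is bounded, that is, contained in a finitely generated submodule.
\end{lemma}
\textbf{Proof.}
By induction $Y'=Y\cap L^{m-1}$ is bounded. It spans $L^{m-1}$, so it is open and closed there. If the last coordinates of the elements of $Y$ form a proper submodule of $L$, then $dY\subseteq Oy+Y'$ for some $y\in Y$ and $d\ne0$, and we are done.

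Otherwise choose $(cz_c,c)\in Y$ for each $c\ne0$. If $c\in c'O$, then $z_c-z_{c'}\in c^{-1}Y'$. So the $z_c$ converge, as $cO$ increases, to some $z$ with $z_c-z\in c^{-1}Y'$. Then $Y$ contains the line $L(z,1)$, a contradiction. \qed

\bigskip
Let $P$ be as in Theorem~\ref{T:val}(2). Put $D=V/P$ and $L=K(\sqrt{-1})$. Let $O=\widehat D$, with maximal ideal $\mathfrak n$, and let $\sigma$ be the conjugation of $L$. Since $K$ is dense in $L$, $\sigma$ is not continuous. So $O$ and $\sigma O$ are distinct extensions of $D$. In particular $D$ is not henselian, and $V$ is not a strong KS-ring.

A finitely generated $V$-module is the direct sum of a free module and a module killed by $aV_P$ for some nonzero $a\in P$. So it suffices to prove that each $V/aV_P$ is a KS-ring. \textit{We replace $V$ by such a ring.} Now $V_P$ is a maximal valuation ring with maximal ideal $P$, and $V$ is the inverse image of $D$ in $V_P$.

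By weak approximation, choose $y\in1+\mathfrak n$ with $\sigma y\in\mathfrak n$. The minimal polynomial of $y/(y+\sigma y)$ lifts to a Hensel polynomial $f=X^2-X+c$ over $V$. Put $W=B_f$. Then $W_P=V_P[X]/(f)$ is a maximal valuation ring with residue field $L$, and its ideals are extended from $V_P$. It is Galois over $V_P$, with group generated by a lift of $\sigma$. The ring $W$ is the inverse image of $O$ in $W_P$. It is henselian, because $W_P$ and $O$ are. Since $D$ is dense in $O$, we have $A_f=V_P$ and $W_P=V_P+W$.

Let $G$ be a free $W$-module of finite rank and $\Xi\subseteq G$ a submodule. Since $W_P$ is an FGC-ring, $G_P$ has an \textit{adapted basis} $(g_j)$, that is, a basis with $\Xi_P=\bigoplus I_jg_j$. The ideals $I_j$ are unique up to order. Put
\[H=\Xi_P/P\Xi_P.\]
This $L$-vector space has as a basis the elements $a_jg_j$ for which $I_j=a_jW_P\ne0$. We take $a_j\in V_P$, with the same generator for equal ideals.

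We have $P\Xi_P\subseteq\Xi$. Let $\ell$ be the largest subspace of $H$ contained in the $O$-module $\Xi/P\Xi_P$.

For each nonzero principal ideal $aV_P$ of $V_P$, let $H^a$ be the image of $\Xi_P\cap aG_P$ in $H$. It is spanned by the $a_jg_j$ with $a_j\in aV_P$. The $H^a$ form a filtration of $H$, and $\gr_a$ denotes the corresponding graded piece of $H$ or of a subspace.

Every automorphism $(h_{jk})$ of the filtered space $H$ lifts to an automorphism of $(G_P,\Xi_P)$. Indeed, send $g_k$ to $\sum_j\tilde h_{jk}(a_j/a_k)g_j$, where $\tilde h_{jk}$ lifts $h_{jk}$ and the sum is over $a_j\in a_kV_P$, and fix the remaining basis vectors. The same holds over $V_P$.

Let $\mathcal D$ be the category of triples $Z=(G,\Xi,\ell')$, where $\ell'$ is any subspace of $H$. The morphisms are the $W$-linear maps respecting $\Xi$ and $\ell'$. Idempotents split in $\mathcal D$, and each endomorphism generates a finite algebra over the henselian ring $W$. So indecomposable objects have local endomorphism rings, and decompositions in $\mathcal D$ are unique. The integers
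\[\delta_a(Z)=\dim\gr_a\ell-\dim\gr_a\ell'\]
are additive. For $0\ne a\in P$, put $Z(a)=(W,aW_P,0)$. Then $\delta_b(Z(a))$ is $1$ if $bV_P=aV_P$, and $0$ otherwise.

\begin{lemma}
\label{L:split}
If $\delta_a(Z)>0$, then $a\in P$ and $Z(a)$ is a direct summand of $Z$.
\end{lemma}
\textbf{Proof.}
Let $N=G_P/PG_P$. It contains the free $O$-module $N_0=G/PG$, whose inverse image in $G_P$ is $G$. Let $N'\subseteq N''$ be the subspaces of $N$ spanned by the $g_j$ with $I_j\supsetneq aW_P$ and $I_j\supseteq aW_P$ respectively. Multiplication by $a$ identifies $N''/N'$ with $\gr_aH$. Let $N_1,N_2\subseteq N''$ be the inverse images of $\gr_a\ell$ and $\gr_a\ell'$. Then $\dim N_1>\dim N_2$. If $a$ were a unit of $V_P$, the subspace $N_1$ would lie in $N_0$ and so be zero. Thus $a\in P$.

The modules $N_i\cap N_0$ are direct summands of $N_0$ of rank $\dim N_i$. Comparing them modulo $\mathfrak n$, we find $\bar z\in N_1\cap N_0$ and a linear form $\bar\lambda$ on $N$ with
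\[\bar\lambda(N_0)\subseteq O,\qquad\bar\lambda(N_2)=0,\qquad\bar\lambda(\bar z)=1.\]
Lift $\bar z$ to a combination $z$ of the $g_j$ with $a\in I_j$. Then $z\in G$. The class of $az$ lies in $\ell$, so $aW_Pz\subseteq\Xi$. Hence $1\mapsto z$ is a morphism $Z(a)\to Z$.

Define $\lambda:G_P\to W_P$ as follows. If $I_j\subseteq aW_P$, let $\lambda(g_j)$ lift $\bar\lambda(g_j)$. If $I_j=a_jW_P\supsetneq aW_P$, put $\lambda(g_j)=t_ja/a_j$, with $t_j\in W_P$ to be chosen. Put $\lambda(g_j)=0$ otherwise. Then $\lambda$ lifts $\bar\lambda$, so $\lambda(G)\subseteq W$. Also $\lambda(\Xi_P)\subseteq aW_P$.

The induced form on $H$ vanishes on $\ell'\cap H^a$. Its values on the basis vectors outside $H^a$ are the residues of the $t_j$. So we can choose the $t_j$ to make it vanish on $\ell'$. Then $\lambda$ is a morphism $Z\to Z(a)$, and $\lambda(z)$ is a unit of $W$. \qed

\bigskip
A \textit{pair} $(F,\Omega)$ consists of a free $V$-module $F$ of finite rank and a submodule $\Omega\subseteq\m F$. The morphisms are the linear maps respecting $\Omega$. Taking $F/\Omega$ gives an additive bijection between isomorphism classes of pairs and of finitely generated modules. To a pair we attach the object
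\[\Phi(F,\Omega)=(F\otimes W,\ \Omega\otimes W,\ \sigma\ell)\]
of $\mathcal D$. Here $\sigma$ acts on $H=(\Omega_P/P\Omega_P)\otimes_KL$. It preserves the filtration, so all $\delta_a$ vanish on $\Phi(F,\Omega)$.

\begin{lemma}
\label{L:pair}
\begin{enumerate}
\item Two pairs with isomorphic images under $\Phi$ are isomorphic.
\item If $(F,\Omega)$ is indecomposable, then $\Phi(F,\Omega)$ has no proper nonzero summand on which all $\delta_a$ vanish.
\end{enumerate}
\end{lemma}
\textbf{Proof.}
For any pair, let $E=\End(F,\Omega)$ and $E'=\End\Phi(F,\Omega)$. We first show that $E'=E\otimes W$.

The localization $E_P$ consists of the $\varphi\in\End(F_P)$ which preserve $\Omega_P$ and $\ell$. One inclusion is clear. For the other, apply Lemma~\ref{L:bound} to the image of $\Omega\otimes W$ in $H/\ell$. It gives $d\in V\setminus P$ such that $d\varphi$ preserves $F$ and $\Omega\otimes W$, and then $d\varphi\in E$.

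By Galois descent, $E\otimes W_P$ consists of the endomorphisms of $F\otimes W_P$ which preserve $\Omega\otimes W_P$, $\ell$ and $\sigma\ell$. Hence
\[E\otimes W\subseteq E'\subseteq E\otimes W_P=E_P+E\otimes W.\]
Since $E'\cap E_P=E$, we get $E'=E\otimes W$.

(1) Apply this to the direct sum of the two pairs. As $W=V+\m W$, two mutually inverse isomorphisms in $\mathcal D$ are congruent modulo $\m$ to morphisms of pairs. The composites of the latter are automorphisms, by the Cayley--Hamilton theorem.

(2) Let $\Phi(F,\Omega)=Z_1\oplus Z_2$, with all $\delta_a$ vanishing on $Z_1$, hence also on $Z_2$. Let $\varepsilon\in E\otimes W$ be the projection onto $Z_1$.

A filtered space $H$ with two subspaces $\ell,\ell'$ is a representation of a Dynkin quiver of type $D$. By Gabriel's theorem \cite{Gab}, it is a direct sum of objects of two kinds: those of dimension one, and planes in which $\ell$, $\ell'$ and a term of the filtration are three distinct lines.

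Say that an object is \textit{defined over $K$} if the filtered space has a $K$-form whose conjugation takes $\ell$ to $\ell'$. The planes above, and the one-dimensional objects with $\ell=\ell'$, are defined over $K$, and all $\delta_a$ vanish on them. For each $a$ there remain two one-dimensional objects, with $\delta_a=1$ and $\delta_a=-1$. Their sum is defined over $K$. So $H(Z_1)$ and $H(Z_2)$ are defined over $K$.

Any two $K$-forms of a filtered space differ by a filtered automorphism, and these automorphisms lift. So we can choose adapted bases of $(Z_1)_P$ and $(Z_2)_P$ which induce the $K$-forms just found. Together they span a second $V_P$-form $(F',\Omega')$ of $(F\otimes W_P,\Omega\otimes W_P)$. It is preserved by $\varepsilon$, and its conjugation also takes $\ell$ to $\ell'$.

We now have two $K$-forms of the filtered space $H$, each with conjugation exchanging $\ell$ and $\ell'$. By Galois descent, the filtered $K$-linear maps between them which preserve $\ell$ span $\End(H,\ell,\ell')$ over $L$. As $K$ is infinite, one of them is bijective. The two $V_P$-forms have the same ideals $I_j$, so this map lifts to an isomorphism $(F_P,\Omega_P)\to(F',\Omega')$.

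Its $W_P$-linear extension is a unit $g$ of $E\otimes W_P$, and $g^{-1}\varepsilon g\in E_P$. By Lemma~\ref{L:desc}, $\varepsilon$ is conjugate to an idempotent of $E$. Hence $\varepsilon$ is $0$ or $1$. \qed

\bigskip
\textbf{End of the proof of Theorem~\ref{T:val}.}
Let $(F,\Omega)$ be an indecomposable pair, and decompose $Z=\Phi(F,\Omega)$ into indecomposables. As all $\delta_a(Z)$ vanish, some summand $Z_0$ is not of the form $Z(a)$. By Lemma~\ref{L:split}, the only summands with $\delta_a>0$ are copies of $Z(a)$. So $n_a=-\delta_a(Z_0)\ge0$, and there are at least $n_a$ such copies. By Lemma~\ref{L:pair}(2),
\[Z\simeq Z_0\oplus\bigoplus_aZ(a)^{n_a}.\]
Thus $Z$ has exactly one indecomposable summand $Z_0$ which is not of the form $Z(a)$. This summand determines $Z$, and hence $(F,\Omega)$ by Lemma~\ref{L:pair}(1).

In a direct sum of indecomposable pairs, the corresponding objects $Z_0$ and their multiplicities are determined by uniqueness in $\mathcal D$. So the pairs themselves are determined up to order and isomorphism, and $V$ is a KS-ring. \qed

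\begin{example}
\textnormal{Let $D$ be a valuation ring of a field $K$, and let $V=D+tK[[t]]$. For $D=\mathbb Z_{(p)}$, $V$ is not a KS-ring. For $D=\mathbb Z_p$, it is a strong KS-ring.}

\textnormal{Now identify the field $\mathbb C$ with $\mathbb C_p$, and let $D$ be the valuation ring induced on $K=\mathbb R$. The closure of $\mathbb R$ contains $\mathbb Q_p$, in which $-1$ is a sum of squares. So this closure is $\mathbb C$. Hence the finitely generated modules over $D+t\mathbb R[[t]]$ decompose uniquely, although some indecomposable ones have nonlocal endomorphism rings.}
\end{example}

We leave open the description of the other non-noetherian local KS-rings which are not strong. By Theorem~\ref{T:main}, they satisfy (a) and (b) and have a non-henselian factor domain whose henselization has finite rank.

\end{document}
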